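\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm, amssymb, amsmath}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\mathsf{dist}}

\numberwithin{equation}{section}

\title[The contact process on random regular graphs: a short proof]{A short proof of the phase transition of the contact process on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

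\begin{document}

\begin{abstract}
Mourrat and Valesin proved that the extinction time of the contact process on a random $(d+1)$-regular graph with $n$ vertices is at most logarithmic in $n$ below the lower critical value of the $(d+1)$-regular tree, and at least exponential in $n$ above it. We give a short proof of this theorem. Earlier proofs of the exponential bound find disjoint trees next to many infected vertices, and apply growth estimates inside these trees. We need neither step: we count the vertices at each distance from the infected set, take an expectation, and apply the bounded differences inequality. No result on the contact process is assumed beyond its graphical construction.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $G=(V,E)$ be a graph of bounded degree, possibly with loops and multiple edges, and let $\kappa(x,y)$ be the number of edges joining two distinct vertices $x$ and $y$. The contact process on $G$ with infection rate $\lambda>0$ is the continuous-time Markov chain on the finite subsets of $V$ with generator
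\begin{equation}
\label{e:gen}
\cL_\lambda f(A)=\sum_{x\in A}\big[f(A\setminus\{x\})-f(A)\big]+\lambda\sum_{x\in A,\ y\notin A}\kappa(x,y)\big[f(A\cup\{y\})-f(A)\big].
\end{equation}
The state of the chain is the set of \emph{infected} vertices. Each of them recovers at rate $1$ and passes the infection along each of its edges at rate $\lambda$. We write $(\xi^A_t)_{t\ge0}$ for the process started from $A$, abbreviate $\xi^{\{x\}}_t$ to $\xi^x_t$, and use $P_{G,\lambda}$ and $E_{G,\lambda}$ for probability and expectation. A general reference is \cite{lig99}.

The empty set is absorbing. On the infinite $(d+1)$-regular tree $\T^d$ with root $o$, the process is said to \emph{survive} if $\xi^o_t\ne\emptyset$ for all $t$ with positive probability, and the \emph{lower critical value} $\lambda_1(\T^d)$ is the supremum of the rates for which it does not survive. On a finite graph absorption is certain, and one studies instead the \emph{extinction time}
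$$
\tau_G=\inf\{t:\xi^V_t=\emptyset\}.
$$
For boxes of $\Z^d$, its order of magnitude changes from logarithmic to exponential in the volume at the critical value of the lattice \cite[Section~I.3]{lig99}. For regular trees of finite height, the change takes place at the threshold for local survival on $\T^d$, which is strictly larger than $\lambda_1(\T^d)$ \cite{St,cmmv}.

This paper concerns the random $(d+1)$-regular graph $G_n$. For $n(d+1)$ even, it is obtained by attaching $d+1$ half-edges to each vertex of $V_n=\{1,\dots,n\}$ and joining them into edges according to a uniform perfect matching. Let $\P_n$ be the law of $G_n$, and $\P_{n,\lambda}$ the joint law of $G_n$ and the contact process on it. We give a new proof of the following theorem, which Mourrat and Valesin \cite{mv} stated for $d\ge3$.

\begin{thm}
\label{t:main}
Let $d\ge2$.
\begin{itemize}
\item[(a)] If $0<\lambda<\lambda_1(\T^d)$, then for some $C<\infty$,
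$$\lim_{n\to\infty}\P_{n,\lambda}\left[\tau_{G_n}<C\log n\right]=1.$$
\item[(b)] If $\lambda>\lambda_1(\T^d)$, then for some $c>0$,
$$\lim_{n\to\infty}\P_{n,\lambda}\left[\tau_{G_n}>e^{cn}\right]=1.$$
\end{itemize}
\end{thm}

The main difficulty is in part (b). Earlier proofs show, as we will, that an infected set of small positive density reproduces itself in bounded time, except with exponentially small probability. Mourrat and Valesin extract from the infected set many vertices lying close to pairwise disjoint deep trees. They find these trees by a multi-stage exploration of $G_n$, and use an estimate of Salzano and Schonmann \cite{ss} inside each of them.

The shortest earlier proof that we know of was found independently by Su \cite{su}, as a complement to his work with Lalley \cite{ls}. Starting from the edge expansion of small sets, he shows by a colouring argument that a positive fraction of the infected vertices have disjoint free branches. He then needs the process confined to one branch to grow. This is \cite[Proposition~2.2]{ls}, which in turn rests on the growth estimates of \cite{ms,msz}.

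We do not look for disjoint subgraphs at all. Fix a time, and let $p_\ell$ be the probability that on $\T^d$ the infection from the root is present at that time at a given vertex at distance $\ell$. If $s_\ell$ is the number of such vertices, then the mean number of infected vertices is $\sum_\ell s_\ell p_\ell$, and survival alone makes this large at large times. Now let $A$ be a small subset of $G_n$. A vertex at distance $\ell$ from $A$ is infected with probability at least about $p_\ell$, as one sees by keeping only a nearest point of $A$. By vertex expansion, there are at least $s_\ell|A|/4$ such vertices. Summing over $\ell$ shows that $A$ grows in expectation. Every vertex is counted once, so it does not matter how the infections from different points of $A$ overlap. Concentration then comes from bounded differences, which does not require these infections to be independent.

This first-moment bound is the new step. It replaces both the construction of disjoint trees and the growth estimates inside them. The remaining ingredients are known. The expansion of small sets is a standard property of $G_n$ \cite[Theorem~4.16]{hlw}, and its use in this problem goes back to \cite{su}. Martingale concentration was used to prove exponential survival for large $\lambda$ in \cite{bnns}. For part (a), we follow the covering argument of \cite{mv}, and we obtain the required decay on the tree by a condensed form of an argument of Swart \cite{sw}. We prove everything we use, apart from the bounded differences inequality and the basic properties of the graphical construction.

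After fixing notation and recalling this construction, we prove part (b) in Section~\ref{s:super} and part (a) in Section~\ref{s:sub}.

\subsection{Notation for sets and graphs}
From now on $d\ge2$ is fixed and $\T=\T^d$. The cardinality of $A$ is $|A|$, and $\dist$ is the graph distance. For a set $A$ of vertices, put
$$
B(A,\ell)=\{y:\dist(y,A)\le\ell\},\qquad S(A,\ell)=\{y:\dist(y,A)=\ell\},
$$
with $B(x,\ell)=B(\{x\},\ell)$. The spheres around $o$ in $\T$ have sizes $s_0=1$ and $s_\ell=(d+1)d^{\ell-1}$ for $\ell\ge1$. In any $(d+1)$-regular graph, a ball $B(x,R)$ has at most $b_R=s_0+\dots+s_R$ vertices. We call $x$ \emph{$R$-tree-like} if the subgraph induced by $B(x,R)$ is isomorphic to the ball $B(o,R)$ of $\T$, by a map sending $x$ to $o$.

\subsection{Graphical construction}
Take independent Poisson processes on $[0,\infty)$: one of rate $1$ for each vertex, giving its \emph{recovery marks}, and one of rate $\lambda$ for each orientation of each edge, giving its \emph{arrows}. An \emph{infection path} moves forward in time, changes vertex finitely many times and only by following an arrow, and meets no recovery mark. The contact process is realised by letting $\xi^A_t$ be the set of $y$ such that some infection path leads from $A\times\{0\}$ to $(y,t)$. In particular it is \emph{additive}:
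$$
\xi^A_t=\bigcup_{x\in A}\xi^x_t .
$$
On a $(d+1)$-regular graph, $|\xi^A_t|$ is dominated by a pure birth process with rate $\lambda(d+1)$ per individual. Hence the chain does not explode, and $E_{G,\lambda}|\xi^A_t|\le|A|e^{\lambda(d+1)t}$.

We write $\omega_v$ for the recovery marks at $v$ together with the arrows leaving $v$. The variables $(\omega_v)_{v\in V}$ are independent.

\section{Supercritical regime}
\label{s:super}

In this section we prove part (b) of Theorem~\ref{t:main}. We will use the following classical inequality.

\begin{lem}[Bounded differences \cite{mcd}]
\label{l:mcd}
Let $Z$ be a measurable function of $n$ independent random elements, and suppose that changing any one of them changes $Z$ by at most $K$. Then, for every $u>0$,
$$
\P\left[Z\le\E Z-u\right]\le\exp\left(-\frac{2u^2}{nK^2}\right).
$$
\end{lem}

Given a time $t_0$ and a radius $R$, let $\Gamma^x\subset\xi^x_{t_0}$ be the set of $y$ such that some infection path from $(x,0)$ to $(y,t_0)$ stays inside $B(x,R)$. The next lemma is all that we need to know about the supercritical process on the tree.

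\begin{lem}
\label{l:tree}
If $\lambda>\lambda_1(\T)$, then there exist $t_0\ge1$ and $R\ge1$ such that $E_{\T,\lambda}|\Gamma^o|\ge12$.
\end{lem}

\begin{proof}
Let $\theta>0$ be the survival probability, and fix an integer $M>12/\theta$. Suppose that at most $M$ vertices are infected at time $t$. With conditional probability at least $\rho=\big((1-e^{-1})e^{-\lambda(d+1)}\big)^M$, each of them has a recovery mark and no outgoing arrow during $(t,t+1]$. Thus
$$
\rho\,P_{\T,\lambda}\big[1\le|\xi^o_t|\le M\big]\le P_{\T,\lambda}\big[\xi^o_t\ne\emptyset\big]-P_{\T,\lambda}\big[\xi^o_{t+1}\ne\emptyset\big]\xrightarrow[t\to\infty]{}\theta-\theta=0.
$$
It follows that $\liminf_{t\to\infty}E_{\T,\lambda}|\xi^o_t|\ge M\theta>12$. Choose $t_0\ge1$ with $E_{\T,\lambda}|\xi^o_{t_0}|>12$. Since $\Gamma^o$ increases to $\xi^o_{t_0}$ as $R\to\infty$, monotone convergence provides $R$.
\end{proof}

The geometry of $G_n$ enters only through the following statement.

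\begin{prop}[Small sets have large spheres]
\label{p:geom}
For every $R\ge1$ there exists $\eps\in(0,1/2)$ such that, with $\P_n$-probability tending to $1$,
\begin{itemize}
\item[(i)] all but at most $\sqrt n$ vertices are $R$-tree-like;
\item[(ii)] $|S(A,\ell)|\ge s_\ell|A|/4$ whenever $|A|\le\eps n$ and $0\le\ell\le R$.
\end{itemize}
\end{prop}

We first deduce part (b), and then prove the proposition.

\begin{proof}[Proof of part (b) of Theorem~\ref{t:main}]
Take $t_0$ and $R$ from Lemma~\ref{l:tree}, and then $\eps$ from Proposition~\ref{p:geom}. Put $k=\lfloor\eps n\rfloor$ and $c=\eps^2/(4b_{2R}^2)$. Let $n$ be so large that $k\ge\eps n/2\ge\sqrt n$, and fix a realisation $G$ of $G_n$ satisfying (i) and (ii). We claim that
\begin{equation}
\label{e:step}
P_{G,\lambda}\big[|\xi^W_{t_0}|<2k\big]\le e^{-2cn}\qquad\text{whenever }|W|\ge2k.
\end{equation}
By (i), such a set $W$ contains a set $A$ of exactly $k$ vertices, all $R$-tree-like. Let
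$$
Z=\Big|\bigcup_{x\in A}\Gamma^x\Big|\le|\xi^W_{t_0}|.
$$

By symmetry, $P_{\T,\lambda}[y\in\Gamma^o]$ takes the same value $p_\ell$ for all $y$ at distance $\ell$ from~$o$. In $G$, a vertex $y\in S(A,\ell)$ with $\ell\le R$ is at distance exactly $\ell$ from some $x\in A$. Since $x$ is $R$-tree-like, $P_{G,\lambda}[y\in\Gamma^x]=p_\ell$. The sets $S(A,\ell)$ are disjoint, so (ii) gives
\begin{equation}
\label{e:mean}
E_{G,\lambda}Z\ge\sum_{\ell=0}^R|S(A,\ell)|\,p_\ell\ge\frac k4\sum_{\ell=0}^Rs_\ell\,p_\ell=\frac k4\,E_{\T,\lambda}|\Gamma^o|\ge3k.
\end{equation}

The set $\Gamma^x$ lies in $B(x,R)$ and depends only on the $\omega_v$ with $v\in B(x,R)$. Changing a single $\omega_v$ can therefore alter $\bigcup_{x\in A}\Gamma^x$ only inside $B(v,2R)$, and so changes $Z$ by at most $b_{2R}$. By Lemma~\ref{l:mcd} and \eqref{e:mean},
$$
P_{G,\lambda}[Z<2k]\le\exp\left(-\frac{2k^2}{n\,b_{2R}^2}\right)\le e^{-2cn},
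$$
which proves \eqref{e:step}.

Start now from $V_n$, which has at least $2k$ elements, and apply \eqref{e:step} and the Markov property on $\lceil e^{cn}\rceil$ consecutive time intervals of length $t_0\ge1$. We obtain
$$
P_{G,\lambda}\big[\tau_G\le e^{cn}\big]\le\lceil e^{cn}\rceil\,e^{-2cn}.
$$
This bound tends to $0$ and does not depend on $G$, while (i) and (ii) hold with probability tending to $1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:geom}]
The matching can be revealed one pair at a time: at each step we select an unmatched half-edge, by any rule based on the past, and give it a uniform partner among the other unmatched half-edges. We start with a set of \emph{seen} vertices, always select a half-edge at a seen vertex, and declare the vertex of its partner to be seen. A step is a \emph{collision} if that vertex was already seen. Unseen vertices still have all their $d+1$ half-edges available. Hence, when $m$ vertices have been seen, the next step is a collision with conditional probability at most $m/n$.

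For (i), start from one vertex $x$, and match all half-edges attached to $B(x,R)$ in order of distance from $x$. The number of steps and the number of seen vertices are bounded in terms of $d$ and $R$, and $x$ is $R$-tree-like if there is no collision. The expected number of vertices that are not $R$-tree-like is thus bounded in $n$, and (i) follows from Markov's inequality.

For (ii), choose $\eta\in(0,1/2)$ so small that
\begin{equation}
\label{e:eta}
(d-1-2\eta)(d-2\eta)^{\ell-1}\ge s_\ell/4\qquad\text{for }1\le\ell\le R.
\end{equation}
This is possible because at $\eta=0$ the left side equals $\frac{d-1}{d+1}s_\ell\ge s_\ell/3$. Let $C_0=e\,2^{d+1}(d+2)^2$, and choose $\delta>0$ with $C_0\delta^\eta\le1/2$. We show that, with probability tending to $1$,
\begin{equation}
\label{e:exp}
|S(W,1)|\ge(d-1-2\eta)|W|\qquad\text{whenever }|W|\le\delta n.
\end{equation}

Start from a set $W$ of size $w\in[1,\delta n]$, and match all its half-edges. This takes at most $(d+1)w$ steps, each of which is a collision with conditional probability at most $(d+2)w/n\le1$. A collision uses at most two half-edges of $W$. Any other step uses one, and finds a new vertex of $S(W,1)$. If there are $j$ collisions, then $|S(W,1)|\ge(d+1)w-2j$, so $W$ can violate \eqref{e:exp} only if $j>(1+\eta)w$. We take a union bound over $W$ and over the positions of $\lceil(1+\eta)w\rceil$ collisions. Since $\binom nw\le(en/w)^w$, the probability that \eqref{e:exp} fails is at most
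$$
\sum_{1\le w\le\delta n}\binom nw\,2^{(d+1)w}\left(\frac{(d+2)w}{n}\right)^{(1+\eta)w}\le\sum_{1\le w\le\delta n}\Big[C_0\Big(\frac wn\Big)^{\eta}\Big]^w.
$$
The $w$-th term on the right is at most $2^{-w}$ and tends to $0$ as $n\to\infty$. By dominated convergence, so does the sum.

Finally, assume \eqref{e:exp}, put $\eps=\delta/b_R$, and let $|A|\le\eps n$. For $1\le\ell\le R$, the set $W=B(A,\ell-1)$ has at most $\delta n$ elements, and $S(W,1)=S(A,\ell)$. Hence
$$
|S(A,\ell)|\ge(d-1-2\eta)\,|B(A,\ell-1)|,\qquad|B(A,\ell)|\ge(d-2\eta)\,|B(A,\ell-1)|.
$$
Iterating the second inequality, inserting the result in the first, and using \eqref{e:eta}, we get (ii) for $\ell\ge1$. The case $\ell=0$ is trivial.
\end{proof}

\section{Subcritical regime}
\label{s:sub}

We begin with a known fact about the tree; see \cite[Section~I.4]{lig99} or \cite{aj}. The proof below follows Swart \cite{sw}, except that we obtain his subharmonic function by a time average and so avoid eigenmeasures.

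\begin{prop}
\label{p:sub}
If $\lambda<\lambda_1(\T)$, then $E_{\T,\lambda}|\xi^o_{t_1}|<1$ for some $t_1>0$.
\end{prop}

\begin{proof}
For finite $A\subset\T$, write $m_t(A)=E_{\T,\lambda}|\xi^A_t|$. Suppose that $m_t(\{o\})\ge1$ for all $t$. We show that the process with rate $q\lambda$ then survives for every $q>1$, so that $\lambda_1(\T)\le\lambda$.

For integers $N\ge1$, let
$$
h_N(A)=\frac{\int_0^Nm_t(A)\,dt}{\int_0^Nm_t(\{o\})\,dt}.
$$
By additivity and the transitivity of $\T$, the function $h=h_N$ satisfies
\begin{equation}
\label{e:h}
h(\emptyset)=0,\qquad h(\{o\})=1,\qquad0\le h(A\cup\{x\})-h(A)\le1\quad\text{for all }A,x.
\end{equation}
Conditioning on the first jump gives the backward equation $\partial_tm_t=\cL_\lambda m_t$, whence
$$
\cL_\lambda h_N(A)=\frac{m_N(A)-|A|}{\int_0^Nm_t(\{o\})\,dt}\ge-\frac{|A|}N.
$$
There are countably many finite sets $A$, and $0\le h_N(A)\le|A|$, so a subsequence of $(h_N)$ converges pointwise. Since the sums in \eqref{e:gen} are finite, the limit $h$ satisfies \eqref{e:h} and $\cL_\lambda h\ge0$.

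Fix $q>1$ and let $f=q^{-h}$. By convexity, for $a\in[0,1]$,
$$
q^a-1\le(q-1)a\qquad\text{and}\qquad q\,(q^{-a}-1)\le-(q-1)a.
$$
Apply the first inequality to each recovery term of $\cL_{q\lambda}f(A)$, with $a=h(A)-h(A\setminus\{x\})$, and the second to each infection term, with $a=h(A\cup\{y\})-h(A)$. This yields
$$
\cL_{q\lambda}f(A)\le-(q-1)\,f(A)\,\cL_\lambda h(A)\le0.
$$
As $0<f\le1$ and the chain does not explode, $f(\xi^o_t)$ is a supermartingale under $P_{\T,q\lambda}$. Since $f(\emptyset)=1$, we conclude that for all $t$,
$$
P_{\T,q\lambda}\big[\xi^o_t=\emptyset\big]\le E_{\T,q\lambda}f(\xi^o_t)\le f(\{o\})=1/q.
$$
The survival probability at rate $q\lambda$ is therefore at least $1-1/q$.
\end{proof}

We pass from the tree to $G_n$ by the covering argument of \cite{mv}, in the special case that we need.

\begin{lem}
\label{l:cover}
For every $(d+1)$-regular graph $G$, every vertex $x$ of $G$ and every $t\ge0$,
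$$
P_{G,\lambda}\big[\xi^x_t\ne\emptyset\big]\le P_{\T,\lambda}\big[\xi^o_t\ne\emptyset\big].
$$
\end{lem}

\begin{proof}
Each vertex $z$ of $G$ has a list of $d+1$ neighbours, in which $y\ne z$ appears $\kappa(z,y)$ times and $z$ appears twice for each loop at $z$. We give each $u\in\T$ a label $\psi(u)\in G$, in such a way that the labels of the neighbours of $u$ form the list of $\psi(u)$. To do so, put $\psi(o)=x$, distribute the list of $x$ among the neighbours of $o$, and proceed outwards. At $u\ne o$, the label of the parent of $u$ is an entry in the list of $\psi(u)$, and we give the other $d$ entries to the children of $u$.

Using the graphical construction on $\T$, run the process from $\{o\}$, but ignore an arrow whenever its target has the same label as a currently infected vertex. The resulting process satisfies $\zeta_t\subset\xi^o_t$, and $\psi$ is injective on $\zeta_t$. Let $A=\psi(\zeta_t)$. Each $z\in A$ has exactly one representative in $\zeta_t$. This representative recovers at rate $1$ and, for each $y\notin A$, has exactly $\kappa(z,y)$ neighbours labelled $y$. So $z$ leaves $A$ at rate $1$, and $y$ joins $A$ at rate $\lambda\sum_{z\in A}\kappa(z,y)$. These rates depend only on $A$ and agree with \eqref{e:gen}. Hence $(\psi(\zeta_t))_{t\ge0}$ is the contact process on $G$ started from $\{x\}$, and it is empty whenever $\xi^o_t$ is.
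\end{proof}

\begin{proof}[Proof of part (a) of Theorem~\ref{t:main}]
Take $t_1$ from Proposition~\ref{p:sub}, and write $E_{\T,\lambda}|\xi^o_{t_1}|=e^{-\gamma}$ with $\gamma>0$. Additivity, transitivity and the Markov property give $E_{\T,\lambda}|\xi^o_{jt_1}|\le e^{-\gamma j}$ for every integer $j\ge1$. By additivity and Lemma~\ref{l:cover}, every realisation $G$ of $G_n$ satisfies
$$
P_{G,\lambda}\big[\tau_G>jt_1\big]\le\sum_{x\in V_n}P_{G,\lambda}\big[\xi^x_{jt_1}\ne\emptyset\big]\le ne^{-\gamma j}.
$$
For $j=\lceil2\gamma^{-1}\log n\rceil$, the right side is at most $1/n$. This proves (a) with $C=3t_1/\gamma$.
\end{proof}

\end{document}
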